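\documentclass[reqno,12pt]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb,dsfont}
\usepackage[colorlinks]{hyperref}

\newcommand{\BF}{{\mathbb F}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\triv}{{\mathds{1}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Ind}{{\mathrm{Ind}}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\title[Even Symbols and $\Sp_{2n}(\BF_{q^2})$-Invariants]
{Even Symbols and $\Sp_{2n}(\BF_{q^{2}})$-Invariants in Unipotent Representations of $\Sp_{4n}(\BF_{q})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

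\subjclass[2020]{Primary 20C33, Secondary 20G05, 20C15}
\keywords{Unipotent representations, distinguished representations, Harish-Chandra induction, Shintani descent}

\begin{document}

\begin{abstract}
We give a short proof of L.~Zhang's classification of the unipotent representations of $\Sp_{4n}(\BF_q)$, $q$ odd, with a nonzero $\Sp_{2n}(\BF_{q^2})$-invariant vector. We prove it in the following form: the space of invariants is one-dimensional if all parts of the two partitions labelling the representation are even, and is zero otherwise. The proof is an induction using the branching rule, together with one instance of Shintani descent for the cuspidal representation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite reductive group and let $H$ be the group of fixed points of an involution. An irreducible representation of $G$ is {\it distinguished} if it occurs in $\Ind_H^G\triv$. The usual way to find these representations starts from Lusztig's formula \cite{Lu90} for the average of a Deligne--Lusztig character over $H$. This was done for subfield subgroups by Kawanaka \cite{Ka91} and Lusztig \cite{Lu00}, and for general linear groups by Henderson \cite{He03}. Necessary conditions valid for all pairs were recently obtained by Dagan \cite{Da26}.

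We consider the following pair. Let $q$ be odd, and write $E=\BF_{q^2}=\BF_q(\delta)$ with $\delta^2\in\BF_q$. A $2n$-dimensional $E$-space $V$ with a symplectic form $(\,,)$ is a symplectic $\BF_q$-space under $\Tr_{E/\BF_q}(\,,)$. The centralizer of $\delta$ in $\Sp(V)=\Sp_{4n}(\BF_q)$, that is, the group of its $E$-linear elements, is $\Sp_{2n}(\BF_{q^2})$.

The irreducible unipotent representations of $\Sp_{2N}(\BF_q)$ are labelled $\rho_s(\alpha;\beta)$, where $s\ge0$ and $\alpha,\beta$ are partitions with $s^2+s+|\alpha|+|\beta|=N$. The cuspidal ones are those with $\alpha$ and $\beta$ empty.

\begin{thm}\label{thm:even}
The space of $\Sp_{2n}(\BF_{q^2})$-invariants in the unipotent representation $\rho_s(\alpha;\beta)$ of $\Sp_{4n}(\BF_q)$ has dimension $1$ if all parts of $\alpha$ and $\beta$ are even, and dimension $0$ otherwise.
\end{thm}

Grouping these representations into families gives the main theorem of Zhang \cite[Theorems 1.2 and 4.2]{Zh13}. In it, $\CU$ denotes the unipotent part of a representation. The set $\CS_n$ and the virtual cells $c(Z,\Phi_Z,\hat\Phi_Z)$ are recalled in Section~\ref{sec:main}.

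\begin{thm}[Zhang]\label{thm:list}
$$
\CU\bigl(\Ind^{\Sp_{4n}(\BF_{q})}_{\Sp_{2n}(\BF_{q^{2}})}\triv\bigr)=\sum_{Z\in\CS_{n}}R(c(Z,\Phi_{Z},\hat{\Phi}_{Z})).
$$
This representation is multiplicity-free, and it contains the unipotent cuspidal representation of $\Sp_{4n}(\BF_q)$ whenever there is one.
\end{thm}

The only earlier proof that we know is Zhang's. It classifies the orbits of the symmetric subgroup on the flag variety, evaluates Lusztig's formula for every maximal torus, and decomposes the resulting virtual character of the Weyl group by a signed count of Littlewood--Richardson tableaux. It then uses the Gelfand property of the pair \cite[Theorem 1.1]{Zh13} to reach irreducible representations.

None of these steps is needed here. The group $\Sp_{2n}(\BF_{q^2})$ is transitive on the $\BF_q$-lines of $V$, and this gives a recursion for the multiplicities with a fixed $s$. The recursion and one easy inequality reduce Theorem~\ref{thm:even} to the cuspidal representation. Since the symmetric subgroup is connected, Shintani descent gives a linear relation between the cuspidal multiplicity and multiplicities with smaller $s$, and the identity $(1-1)^s=0$ finishes the induction. Multiplicity one for unipotent representations comes out of the argument. We do not consider other representations.

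The induction for fixed $s$ is modelled on the proof by James and Saxl (see \cite{Sa81}) of Thrall's theorem that $\Ind_{S_2\wr S_n}^{S_{2n}}\triv$ is the sum of the representations labelled by even partitions. The use of Shintani descent for finite symmetric spaces goes back at least to Kawanaka \cite{Ka91}, and the averaging in Lemma~\ref{lm:twist} is a standard device in that subject; compare \cite[Proposition 1.9]{SS04}.

Section~\ref{sec:uni} states the three standard results that we quote. They concern the symplectic group alone, with no reference to a symmetric subgroup. Section~\ref{sec:rel} proves three relations among the multiplicities, and Section~\ref{sec:main} deduces both theorems.

\medskip
{\bf Notation.}
Put $G_N=\Sp_{2N}(\BF_q)$ and $H_n=\Sp_{2n}(\BF_{q^2})\subset G_{2n}$, with $G_0=H_0=1$. Let $F$ be the Frobenius map. Representations are over $\bar\BQ_\ell$ with $\ell\nmid q$. For a representation $\pi$ of $G_{2n}$, put
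$$
m(\pi)=\dim\pi^{H_n}.
$$
The {\it parts} of a bipartition $\lam=(\alpha;\beta)$ are the nonzero parts of $\alpha$ and of $\beta$. Their sum is $|\lam|$, and $\lam$ is {\it even} if they are all even. The empty partition is written $0$. We write $\mu\to\lam$ if $\lam$ is obtained from $\mu$ by adding one box.

\section{Unipotent Representations and Symbols}\label{sec:uni}

\subsection{Harish-Chandra Series}

A {\it symbol} is an unordered pair $\Lam=\binom ST$ of finite sets of non-negative integers, its {\it rows}, with $0\notin S\cap T$ and $|S|+|T|$ odd. Say $|S|-|T|=2s+1>0$; this number is the {\it defect}. Subtracting $0,1,2,\dots$ from the entries of each row, taken in increasing order, gives a bipartition $\lam=(\alpha;\beta)$. The map $\Lam\mapsto(s,\lam)$ is a bijection, and the {\it rank} of $\Lam$ is $s^2+s+|\lam|$. We call $\Lam$ {\it even} if $\lam$ is even.

By \cite[Theorem 8.2]{Lu77}, the symbols of rank $N$ parametrize the irreducible unipotent representations $\rho(\Lam)=\rho_s(\lam)$ of $G_N$. The representation $\sig_s=\rho_s(0;0)$ of $G_{s^2+s}$ is cuspidal, and its symbol is $\binom{0,1,\dots,2s}{-}$.

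The stabilizer in $G_{N+r}$ of an $r$-dimensional isotropic subspace $X$ maps onto $\Sp(X^\perp/X)=G_N$. For a representation $\pi$ of $G_N$, let $I_r\pi$ be obtained by inflating $\pi$ to this stabilizer and inducing to $G_{N+r}$. Let $D$ be the adjoint of $I_1$. It takes invariants under the kernel of the above map, with $r=1$.

\begin{pro}[\cite{Lu77}, {\cite[Theorem 5.9]{HL83}}]\label{pro:HC}
We have
$$
I_1\rho_s(\mu)=\sum_{\lam:\,\mu\to\lam}\rho_s(\lam),\qquad
D\rho_s(\mu)=\sum_{\nu:\,\nu\to\mu}\rho_s(\nu),
$$
and $I_r\sig_s=\sum_{a=0}^{r}\rho_s(a;r-a)$.
\end{pro}

These are the branching rules for the Weyl groups $W_r$ of type $B_r$ and the decomposition of $\Ind_{S_r}^{W_r}\triv$, carried over to the series of $\sig_s$ by the Howlett--Lehrer comparison theorem. See also \cite[\S\S3.2, 4.4]{GM20}.

\subsection{Families}

The symbols with given entries $z_0\le z_1\le\dots\le z_{2l}$, counted with multiplicity, form a {\it family}. Its {\it special} member is
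$$
Z=\binom{z_0,z_2,\dots,z_{2l}}{z_1,z_3,\dots,z_{2l-1}}.
$$
The entries occurring only once are the {\it singles}; let their number be $2d+1$. For a set $B$ of singles, let $Z_B$ be obtained from $Z$ by moving each element of $B$ to the other row. Every member of the family is $Z_B$ for exactly one $B$ of even cardinality.

A symbol $\Lam$ of rank $N$ and defect $1$ also labels an irreducible character $\chi_\Lam$ of $W_N$. Put
$$
R(\Lam)=\frac1{|W_N|}\sum_{w\in W_N}\chi_\Lam(w)R^{\triv}_{T_w},
$$
where $R^\triv_{T_w}$ is the Deligne--Lusztig virtual representation, and extend $R$ linearly.

\begin{pro}[\cite{Lu81}, {\cite[Theorem 4.23]{Lu84}}]\label{pro:Fourier}
If $|A|$ is even and $Z_A$ has defect $1$, then
$$
R(Z_A)=2^{-d}\sum_{|B|\ \mathrm{even}}(-1)^{|A\cap B|}\rho(Z_B).
$$
\end{pro}

The formula is written in this form in \cite[\S2.2]{Pa22}.

\subsection{Shintani Descent}

Put $\omega(\Lam)=1$ if the defect of $\Lam$ is $\pm1$ modulo $8$, and $\omega(\Lam)=-1$ otherwise. This is the Frobenius eigenvalue attached to $\rho(\Lam)$ \cite[Chapter 11]{Lu84}. The next statement is the formula of Asai and Digne--Michel for the Shintani descent of a principal series character, in the case of descent from $\BF_q$ to itself.

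\begin{pro}[{\cite[III.2.3]{DM85}}]\label{pro:Sh}
Let $\Lam_0$ have rank $N$ and defect $1$. Let $a\in\Sp_{2N}(\bar\BF_q)$ be such that $g=a^{-1}F(a)$ and $g'=F(a)a^{-1}$ lie in $G_N$. Then
$$
\tr(g',\rho(\Lam_0))=\sum_{\Lam}\omega(\Lam)\,\langle R(\Lam_0),\rho(\Lam)\rangle\,\tr(g,\rho(\Lam)),
$$
where $\Lam$ runs over the symbols of rank $N$.
\end{pro}

It comes from counting the fixed points of $gF$ on the Deligne--Lusztig varieties in two ways; see also \cite[Proposition 3.3.7]{DMR07}.

\section{Relations Among the Multiplicities}\label{sec:rel}

\subsection{Isotropic Subspaces}

Isotropy and $X^\perp$ refer to the $\BF_q$-valued form on $V$. For an isotropic $\BF_q$-subspace $X$, let $H_X\subset\Sp(X^\perp/X)$ be the image of the group of $E$-linear isometries of $V$ that stabilize $X$. Mackey's formula gives
\begin{equation}\label{eq:Mackey}
m(I_r\pi)=\sum_X\dim\pi^{H_X},
\end{equation}
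where $X$ runs over the $r$-dimensional isotropic subspaces up to $E$-linear isometries of $V$.

\begin{lm}\label{lm:line}
If $\pi$ is a representation of $G_{2n-1}$, then $m(I_1\pi)=m(D\pi)$.
\end{lm}

\begin{proof}
Since $H_n$ is transitive on nonzero vectors, \eqref{eq:Mackey} has a single term, say $X=\BF_qe$. Choose $f$ with $(e,f)=1$, and let $V'$ be the orthogonal complement of $Ee\oplus Ef$. Then
$$
X^\perp=Ee\oplus V'\oplus\BF_q\delta f.
$$
The line $Y=Ee/X$ in $X^\perp/X$ has $Y^\perp/Y=V'$. Let $Q\subset\Sp(X^\perp/X)$ be the group of elements that stabilize $Y$ and act $E$-linearly on $Y^\perp/Y$. Then $\pi^Q=(D\pi)^{H_{n-1}}$ and $H_X\subset Q$. It remains to show that $|H_X|\ge|Q|$.

The group $Q$ has order $(q-1)q^{4n-3}|H_{n-1}|$. The stabilizer of $X$ in $H_n$ has order $(q-1)q^{4n-2}|H_{n-1}|=q|Q|$. Suppose that an element $h$ of this stabilizer acts trivially on $X^\perp/X$. Then $(h-1)(Ee\oplus V')$ is an $E$-subspace contained in $X$, so it is zero. Hence $h$ is determined by $(h-1)\delta f\in X$. There are thus at most $q$ such $h$, and $|H_X|\ge|Q|$.
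\end{proof}

\begin{lm}\label{lm:ineq}
If $\pi$ is a representation of $G_{2n}$, then $m(I_{2k}\pi)\ge(k+1)\,m(\pi)$.
\end{lm}

\begin{proof}
Here $V$ is the orthogonal sum of an $E$-space $V_0$ of dimension $2n$ and $k$ planes $Ee_i\oplus Ef_i$ with $(e_i,f_i)=1$. For $0\le j\le k$, the subspace
$$
X=\bigoplus_{i\le j}Ee_i\ \oplus\ \bigoplus_{i>j}(\BF_qe_i\oplus\BF_q\delta f_i)
$$
is isotropic of dimension $2k$. These $k+1$ subspaces lie in different orbits, because $\dim_E(X\cap\delta X)=j$. For each of them $X^\perp=X\oplus V_0$, so
$$
X^\perp/X\cong(X^\perp\cap\delta X^\perp)/(X\cap\delta X)\cong V_0.
$$
The stabilizer of $X$ in $H_{n+k}$ acts $E$-linearly on the middle term. Thus $H_X\subset H_n$, and $X$ contributes at least $m(\pi)$ to \eqref{eq:Mackey}.
\end{proof}

\subsection{A Relation in Each Family}

\begin{lm}\label{lm:twist}
Let $Z$ be a special symbol of rank $2n$ with $2d+1$ singles. Then
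$$
2^d\,m(\rho(Z))=\sum_\Lam\omega(\Lam)\,m(\rho(\Lam)),
$$
where $\Lam$ runs over the family of $Z$.
\end{lm}

\begin{proof}
Let $\mathbf H$ be the centralizer in $\Sp_{4n}(\bar\BF_q)$ of the operator $\delta$. It is $F$-stable with $\mathbf H^F=H_n$, and it is connected, being isomorphic to $\Sp_{2n}\times\Sp_{2n}$. By Lang's theorem, the maps $a\mapsto a^{-1}F(a)$ and $a\mapsto F(a)a^{-1}$ send $\mathbf H$ onto itself with fibres of size $|H_n|$. Under both maps, the preimage of $H_n$ is
$$
\CA=\{a\in\mathbf H\mid F^2(a)=F(a)a^{-1}F(a)\}.
$$
So both $g$ and $g'$ in Proposition~\ref{pro:Sh} are uniformly distributed on $H_n$ as $a$ runs over $\CA$. Average that identity over $\CA$, with $\Lam_0=Z$. By Proposition~\ref{pro:Fourier}, the coefficient $\langle R(Z),\rho(\Lam)\rangle$ is $2^{-d}$ on the family of $Z$ and $0$ elsewhere.
\end{proof}

\section{Distinguished Symbols Are the Even Symbols}\label{sec:main}

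We first treat a single Harish-Chandra series. Since $s^2+s$ is even, the symbol of $\rho_s(\lam)$ has even rank exactly when $|\lam|$ is even.

\begin{pro}\label{pro:series}
Suppose that $m(\sig_s)=1$, and let $|\lam|=2k$. Then $m(\rho_s(\lam))$ is $1$ if $\lam$ is even, and $0$ otherwise.
\end{pro}

\begin{proof}
Write $m(\lam)$ for $m(\rho_s(\lam))$. We use induction on $k$, the case $k=0$ being the hypothesis. For $|\mu|=2k-1$, Lemma~\ref{lm:line}, Proposition~\ref{pro:HC} and the inductive hypothesis give
\begin{equation}\label{eq:rec}
\sum_{\lam:\,\mu\to\lam}m(\lam)=\sum_{\nu:\,\nu\to\mu}m(\nu)=
\begin{cases}
1&\text{if $\mu$ has exactly one odd part,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

{\it Step 1.} Suppose that $\lam$ is not even and has at least three parts. The number of its odd parts is even and positive. If $\lam$ has an even part, shorten that part by one. If not, $\lam$ has at least four odd parts, and we shorten any of them. In both cases we get $\mu\to\lam$ with at least three odd parts, so $m(\lam)=0$ by \eqref{eq:rec}.

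{\it Step 2.} Put $x_a=m(a;2k-a)$ for $0\le a\le2k$. By \eqref{eq:rec} for $\mu=(a;2k-1-a)$, and by Lemma~\ref{lm:ineq} for $\pi=\sig_s$,
$$
x_a+x_{a+1}\le1\quad(0\le a<2k),\qquad x_0+x_1+\dots+x_{2k}\ge k+1.
$$
If $a$ is even, the indices other than $a$ split into $k$ consecutive pairs, so $x_a\ge1$. Hence $x_a=1$ for even $a$ and $x_a=0$ for odd $a$.

{\it Step 3.} Put $y_b=m(2k-b,b;0)$ for $0\le b\le k$. Apply \eqref{eq:rec} to $\mu=(2k-1-b,b;0)$ with $0\le b<k$. For $b=0$ we get $y_1=0$, since $y_0=x_{2k}=1$. For $b\ge1$ we get $y_b+y_{b+1}=1$, since the other two terms have three parts, one of them equal to $1$, and vanish by Step 1. Thus $y_b=0$ for odd $b$. In the same way, starting from $x_0=1$, we get $m(0;2k-b,b)=0$ for odd $b$.

These steps show that $m(\lam)=0$ whenever $\lam$ is not even. If $\lam$ is even, choose any $\mu\to\lam$. Then $\mu$ has exactly one odd part, and $\lam$ is the only even bipartition obtained by adding a box to $\mu$. So \eqref{eq:rec} gives $m(\lam)=1$.
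\end{proof}

Next we locate the even symbols in a family.

\begin{lm}\label{lm:even}
Let $z_0\le\dots\le z_{2l}$ be the entries of a symbol $\Lam$, and put $z_{-1}=-1$. Then $\Lam$ is even if and only if both of the following hold:
\begin{itemize}
\item[(a)] $z_{2i}-z_{2i-1}$ is odd for $0\le i\le l$;
\item[(b)] for $0\le i<l$, the entries $z_{2i}$ and $z_{2i+1}$ lie in the same row exactly when their difference is odd.
\end{itemize}
(Two equal entries lie in different rows, and may be listed in either order.)
\end{lm}

\begin{proof}
Fill the rows by inserting $z_0,z_1,\dots$ in turn. The symbol is even if and only if each entry has the parity of the length of its row just before it is inserted. Suppose this holds for the entries preceding $z_j$. If $j=2i$, the two current lengths have the same parity, that of $z_{2i-1}+1$. So the condition on $z_j$ is (a). If $j=2i+1$, the length of the row containing $z_{2i}$ has the parity of $z_{2i}+1$, and the other length has the parity of $z_{2i}$. So the condition on $z_j$ is (b).
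\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We use induction on $s$, for all $n$ at once. By Proposition~\ref{pro:series}, it is enough to prove $m(\sig_s)=1$. For $s=0$ the group is trivial and there is nothing to prove.

Let $s\ge1$, and consider the family with entries $0,1,\dots,2s$. It contains the symbol $\Lam_s$ of $\sig_s$. Its other members have defect less than $2s+1$, so the theorem holds for them. In particular $m(\rho(Z))=0$ for the special member $Z$, whose second row begins with $1$.

By Lemma~\ref{lm:even}, a member of this family is even exactly when each of the $s$ pairs $\{0,1\},\dots,\{2s-2,2s-1\}$ lies within a row. There are $\binom sj$ even members in which the row not containing $2s$ consists of $j$ pairs. Their defect is $|2s+1-4j|$, so their sign $\omega$ is $(-1)^j\omega(\Lam_s)$. The one with $j=0$ is $\Lam_s$. After division by $\omega(\Lam_s)$, Lemma~\ref{lm:twist} reads
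\[
0=m(\sig_s)+\sum_{j=1}^s(-1)^j\binom sj=m(\sig_s)-1.\qedhere
\]
\end{proof}

It remains to translate the result into the notation of \cite[\S4]{Zh13}. The set $\CS_n$ consists of the special symbols $Z$ of rank $2n$ whose bipartition $(\alpha;\beta)$ has $\beta\subset\alpha$, with $\alpha/\beta$ a horizontal strip all of whose rows have even length. Number the parts increasingly, padded with zeros, so that $z_{2i}=\alpha_{i+1}+i$ and $z_{2i-1}=\beta_i+i-1$, where $\beta_0=0$. The row lengths of $\alpha/\beta$ are
$$
\alpha_{i+1}-\beta_i=z_{2i}-z_{2i-1}-1\ge-1\qquad(0\le i\le l),
$$
and the horizontal strip condition $\alpha_i\le\beta_i$ holds because $Z$ is special. Therefore $Z\in\CS_n$ if and only if its entries satisfy (a).

For $Z\in\CS_n$, let $\Phi_Z$ be the set of pairs $\{z_{2i},z_{2i+1}\}$ with $z_{2i}\ne z_{2i+1}$, and let $\hat\Phi_Z$ consist of those with odd difference. The virtual cell is
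$$
c(Z,\Phi_Z,\hat\Phi_Z)=\sum_{\Psi\subset\Phi_Z}(-1)^{|\Psi\cap\hat\Phi_Z|}\,Z_{\cup\Psi},
$$
where $\cup\Psi$ is the union of the pairs in $\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $Z\in\CS_n$. By (a), its singles are $z_{2l}$ and the members of the pairs in $\Phi_Z$, so $|\Phi_Z|=d$. For $P\in\Phi_Z$, put $\epsilon_P=-1$ if $P\in\hat\Phi_Z$ and $\epsilon_P=1$ otherwise. Proposition~\ref{pro:Fourier} gives
$$
R(c(Z,\Phi_Z,\hat\Phi_Z))=\sum_{|B|\ \mathrm{even}}\Bigl(\prod_{P\in\Phi_Z}\frac{1+\epsilon_P(-1)^{|P\cap B|}}2\Bigr)\rho(Z_B).
$$
The two members of $P$ lie in the same row of $Z_B$ exactly when $|P\cap B|$ is odd. So the product is $1$ if $Z_B$ satisfies (b), and $0$ otherwise. By Lemma~\ref{lm:even}, the right side is the sum of $\rho(\Lam)$ over the even symbols in the family of $Z$.

By the same lemma, a family of rank $2n$ whose special member is not in $\CS_n$ contains no even symbol. Summing over $Z\in\CS_n$, we therefore obtain each even symbol of rank $2n$ exactly once. Theorem~\ref{thm:even} and Frobenius reciprocity now give the stated identity and multiplicity one. The cuspidal representation occurs because the empty bipartition is even.
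\end{proof}

\begin{ex}
For $\Sp_4(\BF_q)$, the distinguished unipotent representations are $\rho_0(2;0)=\triv$, $\rho_0(0;2)=\rho\binom{0,1}{2}$ and the cuspidal representation $\sig_1=\theta_{10}$.
\end{ex}

\begin{ex}
For $\Sp_{12}(\BF_q)$, the series $s=0,1,2$ contain $10$, $5$ and $1$ distinguished representations. The cell of $Z=\binom{0,5}{2}$ contributes $\rho\binom{0,5}{2}+\rho\binom{2,5}{0}$, and the cell of $Z=\binom{0,2,4}{1,3}$ contributes
$$
\rho\binom{2,3,4}{0,1}+\rho\binom{0,1,4}{2,3}+\rho\binom{0,1,2,3}{4}+\rho\binom{0,1,2,3,4}{-}.
$$
The examples in \cite{Zh13} print $\binom{0,2}{5}$ and $\binom{0,3,4}{1,2}$ as the second terms of these two sums. By Proposition~\ref{pro:Fourier} these are misprints; they do not affect the theorem.
\end{ex}

\end{document}
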